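\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\X}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[On the equation $P(f)=e^hQ(g)$]
{On the equation $P(f)=e^hQ(g)$ and unique range sets with five elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1977 Gross asked whether an entire function can be recovered from the
preimage of one finite set, counted with multiplicities. Such sets with seven
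elements have been known since 1995, and four elements never suffice. We prove
that the least possible number is five: almost every set of five or more
points works, for example $\{0,1,2,3,\pi\}$. To this end we describe the
entire solutions $f,g,h$ of the equation $P(f)=e^hQ(g)$, where $P,Q$ are
polynomials with simple zeros. This also gives an algebraic characterization
of all finite unique range sets for entire functions.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the functional equation
\begin{equation}\label{main}
P\circ f=e^h\,(Q\circ g),
\end{equation}
where $P,Q$ are monic polynomials with simple zeros and $f,g,h$ are entire
functions. It says that the preimage under $f$ of the zero set of $P$
coincides, with multiplicities, with the preimage under $g$ of the zero set of
$Q$. Our main purpose in studying it is to find the least size of a set whose
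preimage determines every nonconstant entire function.

For constant $h$, the solutions of \eqref{main} were described by Ritt
\cite{ri} when $f,g$ are polynomials, and by Pakovich \cite{pak} in general.
Solutions with nonconstant $h$ arise from identities
\begin{equation}\label{laur}
P\circ U=z^k\,(Q\circ V),\qquad k\geq 1,
\end{equation}
where $U,V$ are nonconstant Laurent polynomials. Indeed, if \eqref{laur}
holds, then for any entire $h$ equation \eqref{main} is satisfied by
\begin{equation}\label{form}
f=U\circ e^{h/k},\qquad g=V\circ e^{h/k}.
\end{equation}
The simplest instance is $U=z$, $V=1/z$, with $P$ and $Q$ reciprocal to each
other. The degrees of $U,V$ can also be large. If $U=1+z+\dots+z^m$ and
$V=U(1/z)$, then $U=z^mV$ and $U-1=z^{m+1}(V-1)$, so \eqref{laur} holds with
$$P=Q=z^{m+1}-c\,(z-1)^m,\qquad k=m(m+1).$$

In low degrees there are many other solutions. If $\deg P=1$, then $g$ and $h$
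are arbitrary. If $P=Q=z^2-1$ and $h=2z$, then any factorization
$1-e^{2z}=AB$ into entire functions gives the solution $f=(A+B)/2$,
$g=e^{-z}(A-B)/2$. In all the remaining degrees, \eqref{form} is the only
possibility.

\begin{thmA}
Let $P,Q$ be monic polynomials with simple zeros, whose degrees $p,q$ satisfy
$1/p+1/q<1$. Then there is a finite, possibly empty, collection of solutions
$(U,V,k)$ of \eqref{laur} such that any nonconstant entire functions $f,g,h$
satisfying \eqref{main} are related by \eqref{form} for some member of this
collection.
\end{thmA}

Two functions \emph{share} a set $S\subset\C$ if their preimages of $S$
coincide with multiplicities. The set $S$ is a \emph{unique range set} for
entire functions if any two nonconstant entire functions sharing $S$ are
equal. Gross \cite{gr} asked whether a finite set can have this property. An
infinite example was given by Gross and Yang \cite{gy}. The first finite one,
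with fifteen elements, is due to Yi, and in 1995 Li and Yang \cite{ly} found
one with seven elements. At least five elements are necessary, and the gap
between five and seven has remained open (see \cite[Chapter 10]{yy} and
\cite{ckps}).

The known examples are zero sets of polynomials with few critical points. For
instance, the criterion of Fujimoto \cite{fu} requires $\deg P>2l+2$, where
$l$ is the number of distinct zeros of $P'$, so it says nothing about a set in
general position. On the other hand, Pakovich \cite[Theorem C]{pak} found all
polynomials $P$ for which $P\circ f=c\,(P\circ g)$ has a nontrivial entire
solution. These are cases 1) and 2) below, and Theorem A supplies the only
other obstruction.

\begin{thmB}
Let $S\subset\C$ be a finite set with at least three elements, and let
$P=\prod_{a\in S}(z-a)$. Then $S$ fails to be a unique range set for entire
functions exactly in the following cases:
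\begin{itemize}
\item[1)] $P=z^rR(z^l)\circ\alpha$;
\item[2)] $P=R\circ T_l\circ\alpha$;
\item[3)] $P\circ U=z^k(P\circ V)$ for some nonconstant Laurent polynomials
$U,V$ and some $k\geq1$.
\end{itemize}
Here $R$ is a polynomial, $\alpha$ is a polynomial of degree one, $r\geq0$,
$l>1$, and $T_l$ is the Chebyshev polynomial.
\end{thmB}

Our main result is the following.

\begin{thmC}
The smallest unique range sets for entire functions have five elements. More
precisely, a finite set $S\subset\C$ with at least five elements is a unique
range set whenever one of its elements is transcendental over the field
generated by the others.
\end{thmC}

Thus $\{0,1,2,3,\pi\}$ is a unique range set. Any four points are completed to
a unique range set by all but countably many choices of a fifth point, and for
every $n\geq5$ almost every set of $n$ points is a unique range set.

Meromorphic functions are known to be determined by the preimages of two
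suitable sets with five and two elements, by a result of B.~Yi and Y.~H.~Li
(see \cite[Section 4]{ckps}). Our method reduces the second set to one point.
By Theorem C, the number five is again the best possible.

\begin{thmD}
Let $S$ consist of $n\geq5$ algebraically independent numbers. If two
nonconstant meromorphic functions on $\C$ share $S$ and have the same poles
with the same multiplicities, then they are equal.
\end{thmD}

We do not list the identities \eqref{laur}, and our proof gives no explicit
bound for $k$. Nor do we treat meromorphic functions with unrelated poles, for
which the smallest known unique range sets have eleven elements \cite{fr}.

Here is the plan. In the second section we prepare the reduction of
\eqref{main} to the case of linear $h$, using Yamanoi's second main theorem
\cite{ya} and an averaged form of Wiman--Valiron theory. In the third section
we show that for linear $h$ there are only finitely many solutions. This is an
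analogue of the Mordell conjecture over function fields and, as in Manin's
work \cite{ma}, we study abelian integrals between two solutions. In the
fourth section we consider Laurent polynomials sharing a set. The fifth
section contains the proofs of Theorems A--D.

\section{Reduction}

In this section and the next, $P,Q$ are as in Theorem A and $N=pq$. Replacing
$h$ by $Nh$, we write \eqref{main} as
\begin{equation}\label{eq}
P\circ f=e^{Nh}\,(Q\circ g).
\end{equation}
We use the standard notation of Nevanlinna theory. The letter $C$ denotes
positive constants, which may change from line to line.

We need the following case of \cite[Theorem 1]{ya}. The functions $a_i$ are
not assumed to be small.

\begin{theorem}[Yamanoi]\label{yam}
Let $F$ be a nonconstant meromorphic function on $\C$, and let
$a_1,\dots,a_l$ be distinct meromorphic functions different from $F$, the
constant $\infty$ being allowed. Then for every $\ve>0$ there is $C$ such that
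$$(l-2-\ve)\,T(r,F)\leq\sum_{i=1}^l\overline N(r,a_i,F)
+C\sum_{i=1}^lT(r,a_i)+o(T(r,F))$$
for $r$ outside a set $E$ with $\int_E d\log\log r<\infty$. \qed
\end{theorem}

\begin{lemma}\label{height}
If nonconstant entire functions $f,g,h$ satisfy \eqref{eq}, then
$$T(r,f)+T(r,g)\leq C\,T(r,e^h)$$
on a set of $r\geq1$ of infinite logarithmic measure.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_k$ and $c_1,\dots,c_l$ be the distinct critical values of $P$
and of $Q$. They are nonzero. Apply Theorem \ref{yam} to $F=P\circ f$ and the
$k+l+1$ targets $\infty$, $b_i$, $c_je^{Nh}$. The equations $P(z)=b_i$ have
$kp-(p-1)$ distinct roots in total, and $T(r,F)=p\,T(r,f)+O(1)$. Hence
$$\sum_i\overline N(r,b_i,F)\leq(k-1+1/p)\,T(r,F)+O(1).$$
In the same way, since $q\,T(r,g)\leq T(r,F)+O(T(r,e^h))$,
$$\sum_j\overline N(r,c_je^{Nh},F)\leq(l-1+1/q)\,T(r,F)+O(T(r,e^h)).$$
As $F$ has no poles, we obtain
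$$(1-1/p-1/q-2\ve)\,T(r,F)\leq C\,T(r,e^h)$$
for large $r\notin E$. It remains to take $\ve$ small.
\end{proof}

The next lemma finds places where $h$ looks like an exponential, and so has
inverse branches on very large domains, while a given function $W$ is not too
big. Set
$$B=\{s:\ -1\leq\Re s\leq0,\ \ 0\leq\Im s\leq\pi\}.$$

\begin{lemma}\label{wv}
Let $h$ be a nonconstant entire function and
$I(x)=\int_0^{2\pi}|h(e^{x+i\theta})|\,d\theta$. Let $W:\C\to[0,\infty]$ be a
Borel function. Suppose that there is a set $\mathcal R\subset[0,\infty)$ of
infinite measure such that
$$\int_0^{2\pi}W(e^{x+i\theta})\,d\theta\leq C\,I(x_0)
\qquad\text{for } x_0\in\mathcal R,\quad 0\leq x\leq x_0.$$
Then there are entire functions $\varphi_m$, numbers $M_m\in2\pi\Z$ tending to
$+\infty$, and a constant $C_*$ such that $(h\circ\varphi_m)/M_m\to3e^s$
locally uniformly on $\C$ and
$$\iint_BW\circ\varphi_m\leq C_*M_m.$$
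\end{lemma}

\begin{proof}
Put $H(w)=h(e^w)$ and $\nu=I'/I$. The distribution $\Delta|H|$ is the locally
integrable function $|H'|^2/|H|$. Hence $I'$ is locally absolutely continuous
and
$$I'=\int_0^{2\pi}|H|\,\Re\frac{H'}{H}\,d\theta,\qquad
I''=\int_0^{2\pi}\frac{|H'|^2}{|H|}\,d\theta$$
(the Hardy--Stein identity). Therefore, for almost all $x$ and all real $c$,
\begin{equation}\label{var}
\int_0^{2\pi}\frac{|H'-cH|^2}{|H|}\,d\theta
=I''-2cI'+c^2I=I\,\bigl(\nu'+(\nu-c)^2\bigr).
\end{equation}
Taking $c=\nu(x)$ we see that $\nu$ is nondecreasing. Since $I\to\infty$, the
function $\nu$ is positive for large $x$.

We first choose a radius, by the usual argument of Borel. Given $m\geq1$, put
$b=1+e^{-4m}$. For each power $b^l$, $l\in\Z$, attained by $\nu$, mark a point
$y_l$ with $\nu(y_l)=b^l$. Suppose that $x_0$ is large and that
$\nu(x)/\nu(x_0)\notin[1/b,b]$ for some $x$ with $|x-x_0|\leq m/\nu(x_0)$.
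Then some $y_l$ with $\nu(x_0)/b\leq b^l\leq b\,\nu(x_0)$ lies between $x$ and
$x_0$, so that $|x_0-y_l|\leq mb^{1-l}$. Here $l$ is bounded below, so such
$x_0$ form a set of finite measure. Hence there is $x_m\in\mathcal R$,
$x_m\geq m$, such that, with $\nu_m=\nu(x_m)$,
$$|\nu(x)-\nu_m|\leq e^{-4m}\nu_m\qquad\text{for }|x-x_m|\leq m/\nu_m.$$
In particular, $I(x_m+\tau/\nu_m)\leq e^{2|\tau|}I(x_m)$ for $|\tau|\leq m$.

Next we choose an angle. Put $H_\theta(s)=H(x_m+i\theta+s/\nu_m)$ and
$$a_1(\theta)=\iint|H_\theta|\,e^{-3|s|},\qquad
a_2(\theta)=m\iint\frac{|H_\theta'-H_\theta|^2}{|H_\theta|},$$
where the integrals are over the square $|\Re s|,|\Im s|\leq m$. Let
$a_3(\theta)$ be the integral of $W(\exp(x_m+i\theta+s/\nu_m))$ over the
rectangle $-1\leq\Re s\leq0$, $0\leq\Im s\leq3\pi$. For large $m$, the
integral of each $a_i$ over $[0,2\pi]$ is at most $C\,I(x_m)$, with $C$
independent of $m$. For $a_1$ and $a_3$ this follows from Fubini's theorem.
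For $a_2$, formula \eqref{var} gives
\begin{align*}
\int_0^{2\pi}a_2\,d\theta
&=\frac{2m^2}{\nu_m}\int_{|x-x_m|\leq m/\nu_m}
I\,\bigl(\nu'+(\nu-\nu_m)^2\bigr)\,dx\\
&\leq4m^2e^{2m}\bigl(e^{-4m}+me^{-8m}\bigr)\,I(x_m).
\end{align*}
Since $\int_0^{2\pi}|H_\theta(0)|\,d\theta=I(x_m)$, there is
$\theta=\theta_m$ for which
$$a_1(\theta)+a_2(\theta)+a_3(\theta)+I(x_m)\leq C\,|H_\theta(0)|.$$

For this $\theta$, the entire functions $v_m=H_\theta/H_\theta(0)$ are bounded
in $L^1$ on every compact set, and hence form a normal family. By the
Cauchy--Schwarz inequality, $v_m'-v_m\to0$ in $L^1$ on compact sets. As
$v_m(0)=1$, it follows that $v_m\to e^s$. Choose $\tau_m\in[0,2\pi)$ with
$e^{i\tau_m}H_\theta(0)>0$, set
$$\varphi_m(s)=\exp\bigl(x_m+i\theta_m+(s+i\tau_m)/\nu_m\bigr),$$
and let $M_m$ be a multiple of $2\pi$ nearest to $|H_\theta(0)|/3$. For large
$m$ these have the required properties.
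\end{proof}

\section{Solutions with linear exponent}

In this section we study the equation
\begin{equation}\label{lin}
P\circ f=e^{Nz}\,(Q\circ g),
\end{equation}
both on $\C$ and on large domains. We start by compactifying the surface
$$P(x)=t^NQ(y),\qquad t\in\C^*.$$
Let $\hat P(x,s)=s^pP(x/s)$ and $\hat Q(y,s)=s^qQ(y/s)$, and put $Y=t^py$,
$X=t^{-q}x$. The equation of the surface can be written in either of the forms
$$P(x)=\hat Q(Y,t^p),\qquad\hat P(X,t^{-q})=Q(y).$$
The first makes sense at $t=0$ and the second at $t=\infty$, where they define
the smooth curves $P(x)=Y^q$ and $X^p=Q(y)$. We obtain a surface $\X_0$ with a
map $t:\X_0\to\CP$. This map is a submersion except at the finitely many
points where $t\in\C^*$ and $P'(x)=Q'(y)=0$. At these points $Q(y)\neq0$, so
$\X_0$ is smooth.

Let $d=\gcd(p,q)$. For bounded $t$ and large $x$, use the coordinates
$\xi=P(x)^{1/p}=x+O(1)$ and $\eta=\hat Q(Y,t^p)^{1/q}=Y+O(1)$. The equation
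becomes $\xi^p=\eta^q$. It does not involve $t$, and defines $d$ punctured
discs
\begin{equation}\label{inf}
\xi=s^{-q/d},\qquad\eta=\mathrm{const}\cdot s^{-p/d}.
\end{equation}
The same holds in the other chart. Adding the points $s=0$, we obtain a smooth
compact surface $\X$ and a holomorphic map $t:\X\to\CP$ with no new critical
points. The curve $\X_\infty=\X\setminus\X_0$ consists of $d$ disjoint copies
of the base. All smooth fibres have the genus of the curve $P(x)=Y^q$, namely
$$\tfrac12\bigl((p-1)(q-1)-d+1\bigr)\geq1.$$
Fix a Hermitian metric on $\X$, and let $\rho$ be the corresponding distance.

By a \emph{section} over a domain $G\subset\C$ we mean a holomorphic map
$\sigma:G\to\X$ such that $t\circ\sigma=e^z$ and $\sigma(G)$ lies either in
$\X_0$ or in $\X_\infty$. We write $\sigma=(f,g)$, where $f=x\circ\sigma$ and
$g=y\circ\sigma$. Thus the sections are the holomorphic solutions of
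\eqref{lin}, together with $d$ sections for which $f\equiv g\equiv\infty$.
Translation by $2\pi i$ takes sections to sections.

Let $\Lambda$ be the discrete set of $z$ for which the fibre over $e^z$ is
singular. Like any compact analytic set, a singular fibre is a deformation
retract of arbitrarily small neighbourhoods. For each singular fibre fix such
a neighbourhood, on which $\log t$ is single-valued. Choose $\delta<1/2$ so
small that the closed discs $D_\lambda$ of radius $\delta$ about the points
$\lambda\in\Lambda$ are disjoint, and $t^{-1}(\exp D_\lambda)$ lies in the
chosen neighbourhood. Choose $A$ so that all the $D_\lambda$ lie in
$|\Re z|<A-1$. Let $\Pi$ be the strip $|\Re z|\leq A$ with the interiors of
the $D_\lambda$ removed.

\begin{lemma}\label{normal}
{\rm(a)} For every $r>0$ there is $C$ such that $\|\sigma'(z_0)\|\leq C$
whenever $\operatorname{dist}(z_0,\Lambda)\geq r$ and $\sigma$ is a section
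over the disc $|z-z_0|<r$.

{\rm(b)} Any sequence of sections over discs $|z|<R_m$, with $R_m\to\infty$,
has a subsequence converging locally uniformly on $\C\setminus\Lambda$ to a
section over $\C$.
\end{lemma}

\begin{proof}
If (a) fails, Brody's lemma \cite{br} gives sections $\sigma_m$, points $z_m$
at distance at least $r/2$ from $\Lambda$, and $r_m\to0$, such that
$\sigma_m(z_m+r_mw)$ converges to a nonconstant holomorphic map
$\psi:\C\to\X$. The image of $\psi$ lies in the fibre over $\lim e^{z_m}$,
which is smooth. This image is not contained in $\X_\infty$, so by Hurwitz's
theorem it avoids $\X_\infty$. This is impossible, since a punctured curve of
positive genus is hyperbolic.

In (b), a subsequence converges on $\C\setminus\Lambda$ by (a). By Hurwitz's
theorem the limit lies in $\X_\infty$ or in $\X_0$. In the first case it is
one of the $d$ infinite sections. In the second case the functions $f_m,g_m$
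have finite limits on $\C\setminus\Lambda$, and so converge on $\C$ by the
maximum principle.
\end{proof}

For integers $i,j\geq1$ with $qi+pj<N$, put $\kappa=(N-qi-pj)/2$, so that
$1/2\leq\kappa\leq N$. On the fibre over $e^z$ consider the differential
$$\omega=\omega_{ij}=e^{-(qi+\kappa)z}\,\frac{x^{i-1}y^{j-1}\,dx}{Q'(y)}.$$
In the two charts we have
\begin{equation}\label{charts}
e^{\kappa z}\omega=\frac{X^{i-1}y^{j-1}\,dX}{Q'(y)},\qquad
e^{-\kappa z}\omega=\frac{x^{i-1}Y^{j-1}\,dx}{\partial_Y\hat Q(Y,t^p)}.
\end{equation}
Away from the critical points of $t$, the right-hand sides are holomorphic
families of differentials on the fibres, over $t\neq0$ and $t\neq\infty$
respectively. On $\X_0$ this follows from the relation
$P'(x)\,dx=t^NQ'(y)\,dy$ and its analogues in the two charts. Near
$\X_\infty$, by \eqref{inf}, they equal $s^{2\kappa/d-1}ds$ times a
nonvanishing function, and $2\kappa/d$ is a positive integer.

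In either chart, these differentials have no common zero on a smooth fibre.
Indeed, the one with $i=j=1$ has no zeros in $\X_0$, and one with $2\kappa=d$
has no zeros in $\X_\infty$. To find the latter, take $1\leq i\leq p/d$ such
that $p$ divides $qi+d$. Then $qi+d<N$, and we set $j=(N-qi-d)/p$.

By compactness, we can therefore fix $\ve>0$ with the following property.
Suppose that $z\in\Pi$ or $|\Re z|\geq A$, and let $b,b'$ be points of the
fibre over $e^z$ with $\rho(b,b')\leq2\ve$. Then $b,b'$ are joined in the
fibre by a unique shortest geodesic, depending continuously on $z,b,b'$, and
the integrals along it satisfy
\begin{equation}\label{dist}
\rho(b,b')\leq C\,e^{N|\Re z|}\max_{i,j}\Bigl|\int_b^{b'}\omega_{ij}\Bigr|.
\end{equation}

The following estimate is the key step. It says that two sections which stay
close along a long piece of $\Pi$ are extremely close.

\begin{lemma}\label{key}
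There is $C_0$ with the following property. Let $K,M\geq C_0$, and let
$\sigma_1,\sigma_2$ be sections over
$G=\{|z|<KM+2,\ \Im z>-2\}$ with $\rho(\sigma_1,\sigma_2)\leq\ve$ on
$\Pi\cap G$. Then
$$\rho(\sigma_1(z),\sigma_2(z))\leq K^{-M/7}\qquad
\text{for }|z-iM|\leq M/2,\quad\Re z\geq A.$$
\end{lemma}

\begin{proof}
Put $R=KM$ and $H=\{|z|\leq R,\ \Im z\geq0\}$. Fix one of the differentials
$\omega$. For $z\in\Pi\cap G$, let $\gamma_z$ be the shortest geodesic in the
fibre from $\sigma_1(z)$ to $\sigma_2(z)$, and set
$$J(z)=\int_{\gamma_z}\omega.$$
Then $|J|\leq C$. The path varies continuously, while its ends and the
differential vary holomorphically, so $J$ is holomorphic at interior points.
We extend $J$ to all of $H$.

Suppose first that $D_\lambda$ meets $H$, so that $D_\lambda\subset G$. The
paths $\gamma_z$, $z\in\partial D_\lambda$, sweep out a cylinder. Together
with the discs $\sigma_1(D_\lambda)$ and $\sigma_2(D_\lambda)$, it forms a
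$2$-cycle $Z$ in the chosen neighbourhood of the singular fibre. In this
neighbourhood $Z$ is homologous to a linear combination of components of the
fibre. For each $l\geq0$, the $2$-form $(z-\lambda)^l\,\omega\wedge dz$ is
holomorphic there outside a finite set, hence everywhere by Hartogs' theorem.
It is closed and restricts to zero on every complex curve. So its integrals
over $Z$ and over the two discs vanish, and therefore so does its integral
over the cylinder:
$$\int_{\partial D_\lambda}(z-\lambda)^lJ(z)\,dz=0,\qquad l=0,1,2,\dots$$
Thus $J$ extends holomorphically into $D_\lambda$, where $|J|\leq C$ by the
maximum principle.

Now let $z\in H$ and $\Re z\geq A$, and put $z_0=A+i\Im z$. Fix a smooth
trivialization of $\X$ over the closed disc $|t|\geq e^A$ of $\CP$, once and
for all. Use it to project into the fibre over $e^z$ the path made of
$\sigma_1([z,z_0])$, $\gamma_{z_0}$, and $\sigma_2([z_0,z])$. We obtain a path
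$\gamma_z$ from $\sigma_1(z)$ to $\sigma_2(z)$ which depends continuously on
$z$. Its length is at most $CR$ by Lemma \ref{normal}(a). Integration over
$\gamma_z$ continues $J$ holomorphically, and \eqref{charts} shows that
$|J(z)|\leq CR\,e^{-\kappa\Re z}$. The case $\Re z\leq-A$ is the same. Hence
$J$ is continuous on $H$, holomorphic inside, and
\begin{equation}\label{decay}
|J(z)|\leq CR\,e^{-|\Re z|/2},\qquad z\in H.
\end{equation}

We now argue as in Carlson's theorem. The harmonic function
$$v(z)=\Im\Bigl(z\log\frac{iR}{z}\Bigr)
=\Im z\cdot\log\frac{R}{|z|}+\Re z\cdot\Bigl(\frac\pi2-\arg z\Bigr)$$
is continuous on $H$. Its first term vanishes on $\partial H$, and its second
term lies between $0$ and $\frac\pi2|\Re z|$. By \eqref{decay}, the
subharmonic function $\log|J|+v/\pi$ is at most $\log(CR)$ on $\partial H$,
and hence on $H$. Therefore
$$|J(z)|\leq CR\,\bigl(|z|/R\bigr)^{\Im z/\pi}.$$
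If $|z-iM|\leq M/2$ and $C_0$ is large enough, this gives, for every $\omega$,
\begin{equation}\label{small}
C\,e^{N|\Re z|}|J(z)|\leq C\,e^{NM/2}\,KM\Bigl(\frac{3}{2K}\Bigr)^{M/2\pi}
\leq K^{-M/7}<\ve,
\end{equation}
where the first $C$ is the constant from \eqref{dist}.

Finally, move to the right along a horizontal segment in this disc, starting
from $\Re z=A$. As long as $\rho(\sigma_1,\sigma_2)\leq2\ve$, the path
$\gamma_z$ stays homotopic to the shortest geodesic. Then \eqref{dist} and
\eqref{small} give $\rho(\sigma_1,\sigma_2)\leq K^{-M/7}<\ve$. By continuity,
this holds on the whole segment.
\end{proof}

Letting $K\to\infty$ with $M$ fixed and large, and using translations, we see
that \emph{two sections over $\C$ coincide if they are $\ve$-close on
$\Pi\cap\{\Im z\geq c\}$ for some $c$}. Finiteness now follows by a classical
argument on positively expansive homeomorphisms (see \cite{ck}). Put
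$$\Pi_m=\{z\in\Pi:\ 2\pi m\leq\Im z\leq2\pi(m+1)\},\qquad
\rho_m(\sigma_1,\sigma_2)=\max_{\Pi_m}\rho(\sigma_1,\sigma_2).$$

\begin{theorem}\label{finite}
There are only finitely many sections $(f,g)$ over $\C$. For each of them,
either $f,g$ are constant (possibly infinite), or
$$f=U\circ e^{z/l},\qquad g=V\circ e^{z/l}$$
for some $l\geq1$ and nonconstant Laurent polynomials $U,V$.
\end{theorem}

\begin{proof}
There is $L$ such that, for any two sections over $\C$, the inequalities
$\rho_1,\dots,\rho_L\leq\ve$ imply $\rho_0\leq\ve$. Otherwise Lemma
\ref{normal}(b) would give two sections with $\rho_0\geq\ve$ and
$\rho_m\leq\ve$ for all $m\geq1$, contrary to the remark above. By translation
and induction, $\rho_{m+1},\dots,\rho_{m+L}\leq\ve$ implies $\rho_j\leq\ve$
for all $j\leq m+L$.

By Lemma \ref{normal}(b), the set of all sections over $\C$ can be covered by
finitely many sets, say $n$, of diameter at most $\ve$ with respect to
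$\max(\rho_1,\dots,\rho_L)$. So among any $n+1$ sections there are, for each
$m$, two with $\rho_j\leq\ve$ for all $j\leq m+L$. Some pair occurs for
arbitrarily large $m$, and these two sections coincide. Thus there are at most
$n$ sections.

Translation by $2\pi i$ permutes the sections, so each has a period $2\pi il$.
If one of $f,g$ is constant, then so is the other, by \eqref{lin} and Picard's
theorem. Otherwise $f=U\circ e^{z/l}$, with $U$ nonconstant and holomorphic on
$\C^*$. If $U$ had an essential singularity, it would take some value $a$
infinitely often. Each $a$-point of $U$ gives an arithmetic progression of
$a$-points of $f$, with difference $2\pi il$, so we would have
$N(r,a,f)/r\to\infty$. This contradicts Lemma \ref{height} for $h=z$. The same
applies to $g$.
\end{proof}

\begin{corollary}\label{stable}
Let $K$ and $M\in2\pi\Z$ be large enough, in terms of $P$ and $Q$. Then for
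every section $\sigma$ over
$$G(K,M)=\{|z|<3KM,\ \Im z>M/2\}$$
there is a section $\tilde\sigma$ over $\C$ such that
$$\rho(\sigma(z),\tilde\sigma(z))\leq K^{-M/7}\qquad
\text{for }|z-2iM|\leq M/2,\quad\Re z\geq A.$$
\end{corollary}

\begin{proof}
By Theorem \ref{finite}, there is $\ve_1\in(0,\ve]$ such that any two distinct
sections over $\C$ are more than $2\ve_1$ apart somewhere on $\Pi_0\cap\Pi_1$.
By translation the same holds on each $\Pi_m\cap\Pi_{m+1}$. By Lemma
\ref{normal}(b), there is $R$ such that every section over the disc
$|z-2\pi im|<R$ is $\ve_1$-close on $\Pi_m$ to a section over $\C$.

For large $M$ this applies to $\sigma$ and to every $m$ for which $\Pi_m$
meets the domain $\{|z-iM|<KM+2,\ \Im z>M-2\}$. By the choice of $\ve_1$,
consecutive values of $m$ give the same section $\tilde\sigma$. It remains to
apply Lemma \ref{key} to $\sigma(z+iM)$ and $\tilde\sigma(z+iM)$.
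\end{proof}

\section{Laurent polynomials sharing a set}

In this section we differentiate a solution with respect to one of the shared
points. Arguments of this kind are familiar from the study of curves on
generic hypersurfaces, beginning with Clemens \cite{cl}.

\begin{theorem}\label{alg}
Let $S=S_0\cup\{a\}$, where $S_0$ is a finite set with at least four elements
and $a$ is transcendental over $\mathbb Q(S_0)$. If nonconstant Laurent
polynomials $U,V$ share $S$ as functions on $\C^*$, then $U=V$.
\end{theorem}

\begin{proof}
We may assume that $\deg U\geq\deg V$, where the degrees are those of rational
functions. Choose a derivation $D$ of the field $\C$ which vanishes on
$\mathbb Q(S_0)$ and has $Da=1$. Its kernel $\mathbf k$ is an algebraically
closed field containing $S_0$ but not $a$. The derivation extends to $\C(z)$,
with $Dz$ prescribed arbitrarily. Two extensions differ by a multiple of
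$d/dz$, so the rational differential
$$\Omega=(DU)\,dV-(DV)\,dU$$
does not depend on the extension. It is holomorphic on $\C^*$. We claim that
$\Omega=0$.

For $w\in\CP$, put $e_U(w)=\ord_w(U-U(w))$ if $U(w)\in S_0$, put
$e_U(w)=\ord_wU$ if $w$ is a pole, and put $e_U(w)=0$ otherwise. Define $e_V$
in the same way. The extension of $D$ which kills the local parameter $z-w$
(or $1/z$, if $w=\infty$) acts coefficientwise on Laurent expansions at $w$.
Since $D$ vanishes on $S_0$, this extension satisfies $\ord_wDU\geq e_U(w)$.
Also $\ord_wdU\geq e_U(w)-1$, and likewise for $V$. Hence
\begin{equation}\label{ord}
\ord_w\Omega\geq e_U(w)+e_V(w)-1.
\end{equation}

Let $m$ be the number of points of $\C^*$ at which both $U$ and $V$ lie in
$S_0$, counted with their common multiplicities. Let $n_U$ and $n_V$ be the
total multiplicities with which $U$ and $V$ take values in $S_0$ at the points
$0,\infty$. By \eqref{ord}, the differential $\Omega$ has at least $m$ zeros
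in $\C^*$, and
$$\ord_0\Omega+\ord_\infty\Omega\geq n_U+n_V-\deg U-\deg V-2.$$
If $\Omega\neq0$, then its divisor has degree $-2$, so
\begin{equation}\label{upper}
m+n_U+n_V\leq\deg U+\deg V.
\end{equation}
On the other hand, $U$ takes values in $S_0$ at least $4\deg U$ times on
$\CP$. Those of these points which are not counted in $m+n_U$ are $a$-points
of $V$ in $\C^*$, of the same multiplicity. Therefore
\begin{equation}\label{lower}
m+n_U\geq4\deg U-\deg V.
\end{equation}
Together, \eqref{upper} and \eqref{lower} give $3\deg U\leq2\deg V$, a
contradiction. Thus $\Omega=0$.

Now choose the extension of $D$ for which $DU=0$. Then $DV=0$ as well. Let $R$
be an irreducible polynomial with $R(U,V)=0$, normalized so that one
coefficient is $1$. Applying $D$ to its coefficients gives a polynomial which
also vanishes at $(U,V)$, has no larger degree, and lacks one monomial of $R$.
This polynomial must be zero, so $R\in\mathbf k[x,y]$. The curve $R=0$ is
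neither a horizontal nor a vertical line. Hence, for all $w\in\CP$,
\begin{equation}\label{field}
U(w)\in\mathbf k\cup\{\infty\}\quad\Longleftrightarrow\quad
V(w)\in\mathbf k\cup\{\infty\}.
\end{equation}

There is a point $w$ with $U(w)=V(w)=a$. Indeed, if one of $U,V$ takes the
value $a$ at a point of $\C^*$, then the other takes there a value in $S$,
which is $a$ by \eqref{field}. Otherwise all the $a$-points of $U$ and $V$ lie
in $\{0,\infty\}$. Say $U(0)=a$. By \eqref{field}, $V(0)$ is finite, so $V$
has a pole at $\infty$, and hence $V(0)=a$.

Thus $R(a,a)=0$. As $a\notin\mathbf k$, the polynomial $R(x,x)$ vanishes
identically. So $R$ is a constant multiple of $x-y$, and $U=V$.
\end{proof}

\section{Proofs of Theorems A, B, C, and D}

\begin{proof}[Proof of Theorem A]
Let $(f_j,g_j)$ be the finitely many sections over $\C$. Let $f,g,h$ be
nonconstant entire functions satisfying \eqref{eq}. It suffices to prove that
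\begin{equation}\label{goal}
f=f_j\circ h,\qquad g=g_j\circ h
\end{equation}
for some $j$. Indeed, Theorem \ref{finite} then gives \eqref{laur} and
\eqref{form} with $k=Nl$, once we return to the normalization \eqref{main}.

Suppose that \eqref{goal} fails for every $j$. Let $[a,b]\leq1$ be the chordal
distance on $\CP$, and set
$$W=\sum_j\log\frac{1}{\max\bigl([f,f_j\circ h],\,[g,g_j\circ h]\bigr)}.$$
All terms of this sum are nonnegative. For distinct meromorphic functions
$a,b$, one of which may be $\infty$, Jensen's formula bounds the mean of
$\log(1/[a,b])$ over $|z|=r\geq1$ by $T(r,a)+T(r,b)+O(1)$. By Theorem
\ref{finite}, the characteristics of $f_j\circ h$ and $g_j\circ h$ are
$O(T(r,e^h))$. Moreover, the characteristic is increasing in $r$, and
$T(r,e^h)\leq I(\log r)$. So Lemma \ref{height} shows that $W$ satisfies the
hypothesis of Lemma \ref{wv}. Let $\varphi_m$, $M_m$, $C_*$ be as in that
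lemma.

Fix a large $K$. The closure of $G(K,1)$ is a compact subset of the upper
half-plane, and $(h\circ\varphi_m)/M_m\to3e^s$. Hence for large $m$ there are
holomorphic functions $s_m$ on $G(K,1)$ such that
$$h\bigl(\varphi_m(s_m(\zeta))\bigr)=M_m\zeta,\qquad
s_m(\zeta)\to\log(\zeta/3)\ \text{ uniformly}.$$
Then $\sigma(z)=(f,g)\bigl(\varphi_m(s_m(z/M_m))\bigr)$ is a section over
$G(K,M_m)$. Let $\Delta$ be the disc $|\zeta-2i-1/4|\leq1/8$. By Corollary
\ref{stable}, for large $m$ the section $\sigma$ is within $K^{-M_m/7}$ of one
of the sections $(f_j,g_j)$ on $M_m\Delta$.

Over $|t|\geq1$, the coordinates $X$ and $y$ are holomorphic, hence Lipschitz,
maps from $\X$ to $\CP$. Further, $x=t^qX$, and multiplication by $t^q$
increases chordal distances at most $|t|^q$ times. It follows that
$$W\circ\varphi_m\geq M_m\Bigl(\frac{\log K}{7}-q\Bigr)-C
\qquad\text{on } s_m(\Delta).$$
The image of $\Delta$ under $\log(\zeta/3)$ lies in the interior of $B$, and
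its area $c>0$ does not depend on $K$. Integrating, dividing by $M_m$, and
letting $m\to\infty$, we obtain
$$c\,\Bigl(\frac{\log K}{7}-q\Bigr)\leq C_*.$$
This is false for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that distinct nonconstant entire functions $f,g$ share $S$. Then
\eqref{main} holds with $Q=P$ and some entire $h$. If $h$ is constant, then
1) or 2) holds by \cite[Theorem C]{pak}. Otherwise 3) holds by Theorem A.

Conversely, in each of the three cases there are distinct nonconstant Laurent
polynomials $U,V$ sharing $S$ on $\C^*$. In case 3) they are given. In cases
1) and 2) take, respectively,
$$U=\alpha^{-1},\qquad U=\alpha^{-1}\circ\tfrac12(z+1/z),$$
and put $V(z)=U(e^{2\pi i/l}z)$. The entire functions $U\circ e^z$ and
$V\circ e^z$ are distinct and share $S$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $S$ be as in the theorem. If $S$ were not a unique range set, the proof of
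Theorem B would give distinct nonconstant Laurent polynomials sharing $S$ on
$\C^*$. This contradicts Theorem \ref{alg}.

For completeness we recall why four elements are not enough. A set with at
most four elements is preserved by some M\"obius transformation
$\mu\neq\mathrm{id}$. Let $b=\mu^{-1}(\infty)$. Take $f=z$ if $b=\infty$, and
$f=b+e^z$ otherwise. Then $f$ and $\mu\circ f$ are distinct entire functions
sharing this set.
\end{proof}

\begin{proof}[Proof of Theorem D]
The two functions $f,g$ satisfy \eqref{eq} with $P=Q=\prod_{a\in S}(z-a)$ and
$h$ entire. The critical values of a polynomial can be prescribed arbitrarily,
and $P$ is generic. So $P$ has $n-1$ distinct critical values $c_i$, and the
ratios $c_i/c_j$, $i\neq j$, are distinct.

Consider the projective plane curve $P(x)=cP(y)$, $c\in\C^*$. For $c\neq1$ it
is smooth or has a single node, so it is irreducible of genus at least $5$.
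For $c=1$ its only singularities are $n-1$ nodes on the diagonal. It is then
the union of the diagonal and a smooth curve $\Gamma$ of genus at least $3$.
Thus, if $h$ is constant, Picard's theorem gives $f=g$.

Suppose that $h$ is nonconstant. We repeat the proof of Theorem A, now calling
every holomorphic map $\sigma$ to $\X$ with $t\circ\sigma=e^z$ a section.
Meromorphic solutions of \eqref{lin} are sections in this sense. Only two
arguments need a change.

In Lemma \ref{height} there is an extra term
$\overline N(r,\infty,F)\leq T(r,F)/n+O(1)$. This is harmless, since
$1-3/n>0$.

Lemma \ref{normal}(a) now holds with no restriction on $z_0$, and this implies
(b). Indeed, the nonconstant map $\psi$ could only go to the diagonal in a
fibre with $t^N=1$. It would pass through at least two of the $n-1\geq4$
nodes. By Hurwitz's theorem, $\sigma_m$ would meet the component $\Gamma$ of
this fibre at two distinct points $z$ whose distance tends to zero. This is
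impossible, since $e^z$ takes the same value at both.

The rest of the proof is unchanged, with rational functions in place of
Laurent polynomials. We obtain nonconstant rational functions $U,V$ with
\begin{equation}\label{rat}
P\circ U=z^k(P\circ V),\qquad k\geq1.
\end{equation}
Interchanging $U,V$ and replacing $z$ by $1/z$ if necessary, assume that
$\deg U\geq\deg V$. Choose $a\in S$ which $U$ takes at some $w\in\C^*$. Put
$S_0=S\setminus\{a\}$ and follow the proof of Theorem \ref{alg}.

The functions $U,V$ have the same poles in $\C^*$, of total multiplicity
$m_\infty\leq\deg V$, say. At such a pole of order $l$, \eqref{ord} gives
$\ord\Omega\geq-3l$. So if $\Omega\neq0$, then \eqref{upper} is replaced by
$$m+n_U+n_V\leq\deg U+\deg V+m_\infty.$$
This is compatible with \eqref{lower} only if $\deg U=\deg V=m_\infty$,
$n_V=0$, and all the $a$-points of $V$ lie in $\C^*$. But then $U(\infty)$ and
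$V(\infty)$ are finite and $V(\infty)\notin S$, contrary to \eqref{rat}. Hence
$\Omega=0$. Now \eqref{field} gives $U(w)=V(w)=a$, and so $U=V$ as before.
This again contradicts \eqref{rat}.
\end{proof}

\end{document}
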